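\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textit{\alph*)}}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cV{\mathcal V}
\newcommand\fB{\mathfrak B}
\newcommand\Xq{\overline X}
\newcommand\Yq{\overline Y}
\newcommand\Xo{X^\circ}
\newcommand\Wt{\widetilde W}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\newcommand\Lim{\operatorname{lim}}

\begin{document}

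\title{Borel orbits and the valuation cone of a spherical variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Brion in characteristic zero, and of Knop in odd
characteristic, the spherical roots of a spherical variety form a base
of a root system. Knop's proof rests on the classification of
spherical varieties of rank $1$. We give a short proof which uses no
classification and no Lie algebras. It consists of a count of points
modulo $2$ and a count of dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a spherical variety for a connected reductive group $G$
over an algebraically closed field of characteristic exponent $p$. The
$G$-invariant valuations of $X$ form a polyhedral cone $\cV(X)$. The
suitably normalized outer normals to its facets make up the set
$\Sigma(X)$ of spherical roots, and the reflections in the facets
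generate the little Weyl group $W_X$. This paper contains a new proof
of the main result of \cite{Roots}:

\begin{theorem}\label{thm:main}
Let $p\ne2$. Then $W_X$ is finite, $R_X=W_X\Sigma(X)$ is a root system
with Weyl group $W_X$, and $\Sigma(X)$ is a system of simple roots of
$R_X$. In particular, $\cV(X)$ is a Weyl chamber for $W_X$.
\end{theorem}

In characteristic zero the theorem is due to Brion \cite{Br90}. Other
proofs for that case use the moment map \cite{Kn94} or limits of
isotropy Lie algebras \cite{KS}. In positive characteristic the only
proof we know of is Knop's \cite{Roots}. He classifies the spherical
varieties of rank $1$, relying on the classification of reductive
spherical subgroups in \cite{KR}. He then inspects all pairs of
spherical roots, and excludes the acute ones by means of the
localization theory of \cite{Loc}. None of this is used below.

Our argument has two steps. First, the Weyl group $W$ of $G$ acts on
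the set of Borel orbits of maximal rank in $X$. This was discovered by
Knop \cite[Thm.~4.2]{Kn95}, building on the Hecke algebra modules of
Lusztig and Vogan \cite{LV}. In Section~\ref{sec:orbits} we reprove it
by letting Iwahori's operators \cite{Iw} act on functions with values
in $\FF_2$. The hypothesis $p\ne2$ enters only here, through the fact
that a projective line over a finite field of odd order has an even
number of points.

Second, we follow a Borel orbit of maximal rank along a generic
dominant one-parameter subgroup to the boundary of a toroidal
completion. A dimension count shows that it arrives in a closed
$G$-orbit, and that the point of arrival records both a piece of
$\cV(X)$ and an element of $W$ which produces the given orbit from the
open one (Section~\ref{sec:limits}). It follows that $\cV(X)$ is a
strict fundamental domain for the stabilizer in $W$ of the open Borel
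orbit (Section~\ref{sec:cone}). So the angles between spherical roots
never have to be examined.

The second step owes much to work in characteristic zero. There, Brion
and Luna \cite{BL} showed that a Bia\l ynicki-Birula cell meets a
$G$-orbit in at most one Borel orbit, and Brion \cite{Br01} studied
how orbits of maximal rank meet the boundary of a regular completion.
Lemma~\ref{lem:descent} and the proof of Proposition~\ref{prop:limit}
adapt their ideas. Also in characteristic zero, Knop
\cite[Thm.~6.2]{Kn95} described the stabilizer of the open orbit in
terms of the little Weyl group, which was then already known to
exist. We go in the opposite direction, and obtain the little Weyl
group from the stabilizer.

Apart from standard facts on algebraic groups and toric varieties, we
use the finiteness of the set of Borel orbits, the Luna--Vust theory
as presented in \cite{Kn91}, Sumihiro's theorem, and the Lefschetz
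principle. Section~\ref{sec:two}, which is not needed for
Theorem~\ref{thm:main}, recovers the weaker statement that holds for
$p=2$. The rank $1$ classification of \cite{Roots} and its list of
acute pairs for $p=2$ are not reproved.

\medskip

\noindent{\bfseries Notation:} We fix opposite Borel subgroups $B=TU$
and $B^-=TU^-$ of $G$. The set of simple roots is $S$, and $P_\alpha$
is the minimal parabolic subgroup attached to $\alpha\in S$. We write
$\dot w$ for a representative of $w\in W$. All subgroups and
subvarieties are reduced.

Let $\Xi(X)$ be the group of characters $\chi$ for which there is a
rational function $f_\chi\ne0$ on $X$ with
$f_\chi(b^{-1}x)=\chi(b)f_\chi(x)$ for $b\in B$. Let $r$ be its rank,
and put $\Xi_p(X)=\Xi(X)\otimes\ZZ[\frac1p]$ and
$N=\Hom(\Xi(X),\QQ)$. Evaluation on the $f_\chi$ identifies
$\cV=\cV(X)$ with a polyhedral cone in $N$ which contains the image of
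the antidominant chamber \cite[1.8, 5.3]{Kn91}. In particular,
$\dim\cV=r$. The spherical root of a facet is the primitive vector
$\sigma$ of the lattice $\ZZ S\cap\Xi_p(X)$ which vanishes on the
facet and is non-positive on $\cV$. The reflection $s_\sigma$ is taken
with respect to a $W$-invariant rational scalar product.

These data depend only on the open $G$-orbit, and a purely inseparable
equivariant cover changes neither $\cV$ nor $\Xi_p(X)$. So we assume
$X=G/H$ with $H$ reduced. The open $B$-orbit is denoted by $\Xo$.

\section{Borel orbits of maximal rank}\label{sec:orbits}

The number of $B$-orbits in $X$ is finite \cite[\S2]{Kn95}. For an
orbit $Y=By$ let $\Xi_p(Y)$ be the $\ZZ[\frac1p]$-span of the
characters of $B$ which are trivial on $B_y$, and let $\rk Y$ be its
rank. Then $\Xi_p(\Xo)=\Xi_p(X)$ and
\begin{equation}\label{eq:rank}
  \rk Y=\dim Y-\dim Uy=\dim T-\rk B_y,
\end{equation}
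where $\rk B_y$ is the dimension of a maximal torus of $B_y$.

In this section we also view the $B$-orbit $Bg^{-1}H/H$ as the
$H$-orbit $HgB/B$ in $G/B$. A character $\chi$ of $B$ induces, by
conjugation, a character $\chi_\xi$ of the stabilizer $G_\xi$ of any
$\xi\in G/B$. The fibers of $G/B\to G/P_\alpha$ are called
\emph{$\alpha$-lines}. For distinct points $\xi,\eta$ of an
$\alpha$-line we have $(s_\alpha\chi)_\xi=\chi_\eta$ on
$G_\xi\cap G_\eta$.

We recall the familiar analysis of $P_\alpha Y$ (cf.\
\cite[\S3]{Kn95}). Let $L$ be an $\alpha$-line which meets $Y$. It is
unique up to the action of $H$. Let $K$ be its stabilizer in $H$. The
$K$-orbits in $L$ are the traces of the $B$-orbits in $P_\alpha Y$. So
one of them is dense, and it belongs to the open orbit $Y'$ of
$P_\alpha Y$. Put $E=L\setminus Y'$. The group $K^0$ fixes every point
of $E$ and acts non-trivially on $L\cong\mathbf P^1$. Hence
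$|E|\le2$. If $|E|=1$, then $P_\alpha Y$ consists of two $B$-orbits,
and we let $s_\alpha\cdot Y$ be the one different from $Y$. Otherwise
we put $s_\alpha\cdot Y=Y$.

\begin{lemma}\label{lem:line}
\leavevmode
\begin{enumerate}
\item If $|E|=2$ and $Y\ne Y'$, then $\rk Y=\rk Y'-1$.
\item In all other cases, $\Xi_p(s_\alpha\cdot Y)=s_\alpha\Xi_p(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{a)} Here $K^0$ acts on $L$ through a surjection onto
$\mathbf G_m$. For $\xi\in L$, the group $H_\xi^0$ equals $K^0$ if
$\xi\in E$, and it is the identity component of the kernel otherwise.
Now apply \eqref{eq:rank}.

\textit{b)} Let $\xi\in L\cap Y$ and let $h\in H_\xi$ be semisimple.
We claim that $h$ fixes a point $\eta\ne\xi$ of
$L\cap s_\alpha\cdot Y$. This is clear if $h$ acts trivially on $L$.
Otherwise $h$ has exactly one fixed point $\eta\ne\xi$ in $L$. If
$|E|=0$ we are done. If $|E|=1$, then exactly one of $\xi,\eta$ lies
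in $E$. If $|E|=2$, then $\xi\notin E$, and also $\eta\notin E$ since
$h$ would otherwise fix three points. This proves the claim.

Suppose that $\chi$ is trivial on the stabilizers of the points of
$s_\alpha\cdot Y$. Then $(s_\alpha\chi)_\xi(h)=\chi_\eta(h)=1$. As
characters kill unipotent elements, $(s_\alpha\chi)_\xi$ is trivial on
$H_\xi$. So $s_\alpha\Xi_p(s_\alpha\cdot Y)\subseteq\Xi_p(Y)$, and
equality holds by symmetry.
\end{proof}

In particular, $\rk Y\le\rk Y'$. If $Y\ne\Xo$, then the closure of $Y$
is not $G$-stable, so $Y'\ne Y$ for some $\alpha$. Hence $\rk Y\le r$
for all $Y$. Let $\fB$ be the set of $B$-orbits of rank $r$. Its
members never fall under case \textit{a)}.

Let $\Wt$ be the group with generators $s_\alpha$, $\alpha\in S$, and
relations $s_\alpha^2=1$. It acts on $\fB$, and it acts on characters
and cocharacters through its quotient $W$. By Lemma~\ref{lem:line},
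the stabilizer of $\Xo$ in $\Wt$ preserves $\Xi_p(X)$. Let
\[
  \Gamma\subseteq\GL(\Xi_p(X))
\]
be its image. This is a finite group of isometries, being a
subquotient of $W$. It preserves the lattice $\ZZ S\cap\Xi_p(X)$ and
acts on $N$.

\begin{lemma}\label{lem:descent}
Let $Y\in\fB$ have codimension $m$ and let
$w=s_{\alpha_1}\cdots s_{\alpha_m}$. If the translate $\dot w^{-1}Y$
meets $\Xo$, then $Y=s_{\alpha_1}\cdots s_{\alpha_m}\cdot\Xo$.
\end{lemma}

\begin{proof}
Put $Y_0=Y$ and let $Y_i$ be the open $B$-orbit of
$P_{\alpha_i}Y_{i-1}$. The closure of $Y_m$ contains
$P_{\alpha_m}\cdots P_{\alpha_1}Y$, so $Y_m=\Xo$. Each step raises the
dimension by at most one, hence by exactly one. All $Y_i$ have rank
$r$, so Lemma~\ref{lem:line}\,\textit{a)} forces $|E|=1$ at each step.
Thus $Y_i=s_{\alpha_i}\cdot Y_{i-1}$.
\end{proof}

\begin{theorem}[Knop]\label{thm:action}
For $p\ne2$, the action of $\Wt$ on $\fB$ factors through $W$.
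\end{theorem}

\begin{proof}
The members of $\fB$ are finitely many non-empty, disjoint, locally
closed subsets of $G/B$. Whenever an $\alpha$-line $L$ meets
$Y\in\fB$, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $s_\alpha\cdot Y=Y$, and $L\setminus Y$ consists of $0$ or $2$
  points;
\item $s_\alpha\cdot Y\ne Y$, and $L$ is the union of $L\cap Y$ and
  $L\cap s_\alpha\cdot Y$, one of which is a single point.
\end{enumerate}
We deduce the braid relations from these properties alone.

The maps $G/B\to G/P_\alpha$ are defined over $\ZZ$. Fix the index set
$\fB$, its involutions, and a bound for the number and the degrees of
the defining polynomials. Then the existence of subsets with the above
properties is a first-order statement about the ground field. By the
Lefschetz principle it holds over $\overline\FF_p$ if $p>1$, and over
$\overline\FF_l$ for almost all primes $l$ if $p=1$. So we may assume
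that all $Y\in\fB$ are defined over a finite field $\FF_q$ with $q$
odd, and have rational points.

On functions $f\colon(G/B)(\FF_q)\to\FF_2$ consider the operators
\[
  (T_\alpha f)(\xi)=\sum_{\eta\in L(\FF_q),\ \eta\ne\xi}f(\eta),
\]
where $L$ is the $\alpha$-line through $\xi$. They satisfy the braid
relations. Indeed, by the Bruhat decomposition, the product of the
$T_\alpha$ along a reduced word for $w$ sums $f$ over all rational
points in relative position $w$ to $\xi$.

Let $1_Y$ be the characteristic function of $Y(\FF_q)$. We claim that
\[
  T_\alpha1_Y=1_{s_\alpha\cdot Y}.
\]
If $L$ misses $Y$, then it misses $s_\alpha\cdot Y$, and both sides
vanish at $\xi$. Otherwise the left side takes the value $n+1_Y(\xi)$,
where $n$ is the number of rational points of $L\cap Y$. In case (i),
the set $L\setminus Y$ is Galois stable, so it has $0$ or $2$ rational
points, and $n=q\pm1$ is even. In case (ii), $n\in\{1,q\}$ is odd, and
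$1+1_Y(\xi)=1_{s_\alpha\cdot Y}(\xi)$. This proves the claim. The
theorem follows because the functions $1_Y$ are distinct.
\end{proof}

\section{Limits in a toroidal completion}\label{sec:limits}

In this section $p$ is arbitrary. Let $\cF$ be a fan of simplicial
cones with support $\cV$. Any given ray of $\cV$ can be made a member
of such a fan. By \cite[\S\S2--4]{Kn91} there is a complete normal
$G$-variety $\Xq$ with open orbit $X$ and the following properties.

\begin{itemize}
\item The $G$-orbits $Z_\cC$ are indexed by the cones $\cC\in\cF$, and
  $Z_\cC$ lies in the closure of $Z_{\cC'}$ if and only if $\cC'$ is a
  face of $\cC$.
\item The $B$-stable prime divisors containing $Z_\cC$ are the
  closures $D_1,\ldots,D_d$ of the orbits attached to the rays of
  $\cC$. Their valuations $v_1,\ldots,v_d$ span these rays.
\item The complement $X_\cC$ of all other $B$-stable prime divisors is
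  an affine open set. It meets $Z_\cC$, and $X_\cC\cap X=\Xo$.
\end{itemize}

Choose $\chi_1,\ldots,\chi_d\in\Xi(X)$ with $v_i(\chi_i)>0$ and
$v_j(\chi_i)=0$ for $j\ne i$. Then $f_i=f_{\chi_i}$ is regular on
$X_\cC$ and vanishes exactly along $D_i$. So a point $x\in X_\cC$ lies
in the orbit of the face spanned by those $v_i$ for which $f_i(x)=0$.
Translating by $G$, we see that $Z_\cC$ is, near each of its points,
the zero set of $d=\dim\cC$ functions.

Call $\cC$ \emph{maximal} if $\dim\cC=r$. Then $Z_\cC$ is complete, so
it contains a unique $B^-$-fixed point $z_\cC$. The orbit $Uz_\cC$ is
open in $Z_\cC$, hence $z_\cC\in X_\cC$. By \eqref{eq:rank} and
semicontinuity, $\dim Uz_\cC\le\dim X-r$. As $Z_\cC$ is locally cut
out by $r$ equations, we get
\begin{equation}\label{eq:dim}
  \dim Z_\cC=\dim X-r.
\end{equation}

For a cocharacter $\mu$ of $T$ and $x\in\Xq$ we abbreviate
$\Lim_\mu x=\lim_{t\to0}\mu(t)x$. Define $\bar\mu\in N$ by
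$\bar\mu(\chi)=-\langle\chi,\mu\rangle$, so that
$f_\chi(\mu(t)x)=t^{\bar\mu(\chi)}f_\chi(x)$. For $v\in\cV$ let $Z(v)$
be the orbit of the smallest cone of $\cF$ containing $v$. Evaluating
the $f_i$ gives, for maximal $\cC$:
\begin{equation}\label{eq:chart}
  \text{if $x\in\Xo$ and $\Lim_\mu x\in X_\cC$, then $\bar\mu\in\cC$
  and $\Lim_\mu x\in Z(\bar\mu)$.}
\end{equation}

By Sumihiro's theorem \cite{Su}, the normal variety $\Xq$ is covered
by finitely many $T$-stable affine open sets. So there is a finite
$W$-stable set of hyperplanes outside of which every cocharacter is
regular and has the same fixed points in $\Xq$ as $T$. Cocharacters
outside these hyperplanes are called \emph{generic}.

Let $\lambda$ be dominant. If $g\in B$, or if $g\in P_\alpha$ and
$s_\alpha\lambda=\lambda$, then
$g_0=\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists and
$\Lim_\lambda gy=g_0\Lim_\lambda y$. Therefore the $G$-orbit
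$Z(Y,\lambda)$ of $\Lim_\lambda y$ depends only on $Y=By$. Since the
stabilizer of $\lambda$ in $W$ is generated by simple reflections
fixing $\lambda$, it will be useful to note that
\begin{equation}\label{eq:wall}
  Z(s_\alpha\cdot Y,\lambda)=Z(Y,\lambda)
  \quad\text{whenever }s_\alpha\lambda=\lambda.
\end{equation}
If $\lambda$ is also generic, then $g_0\in T$ for $g\in B$, and the
point $\Lim_\lambda y$ itself depends only on $Y$.

\begin{proposition}\label{prop:limit}
Let $\lambda$ be generic and dominant, and let $y\in Y\in\fB$. Then
$\Lim_\lambda y=wz_\cC$ for some maximal cone $\cC$ and some $w\in W$.
For every such pair,
\begin{enumerate}
\item $\dot w^{-1}y\in\Xo$ and $\overline{w^{-1}\lambda}\in\cC$;
\item $Y=\tilde w\cdot\Xo$ for some lift $\tilde w\in\Wt$ of $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
The point $z=\Lim_\lambda y$ is fixed by $T$. Let $Z=Z_\cC$ be its
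$G$-orbit and $\Yq$ the closure of $Y$ in $\Xq$. We first show that
$\Yq\cap Z$ is contained in $Uz$ near $z$.

Let $\Omega$ be a $T$-stable affine neighborhood of $z$. The set
$\Omega^+=\{x\in\Xq\mid\Lim_\lambda x=z\}$ is a closed subset of
$\Omega$, as one sees from $T$-eigenfunctions. It is $B$-stable and
contains $Y$, so it contains $\Yq\cap\Omega$. The set $UU^-z$ is a
neighborhood of $z$ in $Z$. Suppose $uu^-z\in\Omega^+$ with $u\in U$
and $u^-\in U^-$. Then $\lambda(t)u^-z$ tends to $z$ both for $t\to0$
and for $t\to\infty$. This defines a morphism $\mathbf P^1\to\Omega$,
which must be constant. So $u^-z=z$ and $uu^-z\in Uz$, as required.

Now $Z$ is locally cut out by $\dim\cC\le r$ equations. Together with
semicontinuity and \eqref{eq:rank} this gives
\[
  \dim Y-\dim\cC\ \le\ \dim_z(\Yq\cap Z)\ \le\ \dim Uz\ \le\ \dim Uy
  \ =\ \dim Y-r.
\]
So equality holds throughout. Hence $\cC$ is maximal, the $T$-fixed
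point $z$ has the form $wz_\cC$, and \eqref{eq:dim} yields
\begin{equation}\label{eq:codim}
  \codim_ZUz=\codim_XY.
\end{equation}

\textit{a)} The point $x=\dot w^{-1}y$ satisfies
$\Lim_{w^{-1}\lambda}x=z_\cC$. As $X_\cC$ is open and $T$-stable, we
get $x\in X_\cC\cap X=\Xo$. Now apply \eqref{eq:chart}.

\textit{b)} Write $w=w_1w_2$, where $w_1$ has minimal length with
$z=w_1z_\cC$, and $w_2$ is a product of simple reflections fixing
$z_\cC$. The Schubert cell $Uz$ has codimension $\ell(w_1)$ in $Z$. By
\eqref{eq:codim} and \textit{a)}, Lemma~\ref{lem:descent} applies to a
reduced word for $w_1$. It remains to show that
$s_\alpha z_\cC=z_\cC$ implies $s_\alpha\cdot\Xo=\Xo$. If not, let $D$
be the closure of $s_\alpha\cdot\Xo$ in $\Xq$. It misses $X_\cC$. The
set $P_\alpha D$ is closed and dense, so $D$ meets $P_\alpha z_\cC$.
But the Levi subgroup of $P_\alpha$ containing $T$ fixes $z_\cC$, so
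$P_\alpha z_\cC=Uz_\cC\subseteq X_\cC$. This is a contradiction.
\end{proof}

For the converse we need a torus orbit which runs into $z_\cC$. The
following lemma is a weak form of the local structure theorem
\cite[1.2]{Kn93}; we include a direct proof.

\begin{lemma}\label{lem:slice}
For every maximal cone $\cC$ there is a point $x\in\Xo$ such that
$\Lim_\mu x\in X_\cC$ whenever $\bar\mu\in\cC$, and
$\Lim_\mu x=z_\cC$ whenever $\bar\mu$ is in the interior of $\cC$.
\end{lemma}

\begin{proof}
Choose $\dim X-r$ regular $T$-eigenfunctions on $X_\cC$ which vanish
at $z_\cC$ and restrict to local coordinates of the smooth variety
$Z_\cC$ at that point. Let $A$ be an irreducible component through
$z_\cC$ of their zero set. It is $T$-stable of dimension at least $r$,
and $z_\cC$ is an isolated common zero of $f_1,\ldots,f_r$ on $A$. So
$\dim A=r$ and no $f_i$ vanishes identically on $A$. Pick $x\in A$
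with all $f_i(x)\ne0$. Then $x\in\Xo$ and $\dim Tx=r$. Thus $A$ is an
affine toric variety, possibly not normal, with fixed point $z_\cC$.

The weight cone of $A$ is therefore pointed, and each of its edges
corresponds to a $T$-stable curve through $z_\cC$. Some $f_i$ is
non-zero on that curve, which means that $\chi_i$ spans the edge. So
the weight cone is spanned by $\chi_1,\ldots,\chi_r$, that is, it is
dual to $\cC$. Both assertions follow.
\end{proof}

\begin{proposition}\label{prop:converse}
Let $\mu$ be a cocharacter with $\bar\mu\in\cV$. Then there is
$\tilde w\in\Wt$ such that $\lambda=\tilde w\mu$ is dominant and
$Z(\tilde w\cdot\Xo,\lambda)=Z(\bar\mu)$.
\end{proposition}

\begin{proof}
Let $\cC$ be a maximal cone containing $\bar\mu$, and let $x$ be as in
Lemma~\ref{lem:slice}. Choose a generic $\nu_0$ with $\bar\nu_0$ in
the interior of $\cC$, and put $\nu=n\mu+\nu_0$ with $n$ large. Then
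$\nu$ is generic, $\bar\nu$ is in the interior of $\cC$, and there is
$w\in W$ such that both $w\nu$ and $\lambda=w\mu$ are dominant.

Let $Y=B\dot wx$. Every $y\in Y$ has $\Lim_{w\nu}y=wz_\cC$, so
$\dot w^{-1}Y\subseteq X_\cC\cap X=\Xo$. For $\chi\in\Xi(X)$, the
function $y\mapsto f_\chi(\dot w^{-1}y)$ is therefore a unit on $Y$.
Every unit on $B$ is a multiple of a character, so this function is a
$B$-eigenfunction. Its weight is $w\chi$. Hence $Y$ has rank $r$, and
Proposition~\ref{prop:limit}\,\textit{b)} gives $Y=\tilde w\cdot\Xo$
for a lift $\tilde w$ of $w$. Finally,
$\Lim_\lambda\dot wx=\dot w\Lim_\mu x$ lies in $Z(\bar\mu)$ by
Lemma~\ref{lem:slice} and \eqref{eq:chart}.
\end{proof}

\section{The valuation cone as a fundamental domain}\label{sec:cone}

Now assume $p\ne2$. By Theorem~\ref{thm:action} we may replace $\Wt$
by $W$ in all of the above. In particular, $\Gamma$ is the image of
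the stabilizer $W_{(X)}$ of $\Xo$ in $W$. The map $\mu\mapsto\bar\mu$
is $W_{(X)}$-equivariant, and it is surjective after tensoring with
$\QQ$.

\begin{theorem}\label{thm:domain}
Every $\Gamma$-orbit in $N$ meets $\cV$ in exactly one point.
\end{theorem}

\begin{proof}
\emph{Existence.} Let $\mu$ be generic, and choose $w_1\in W$ such
that $\lambda=w_1\mu$ is dominant. Proposition~\ref{prop:limit},
applied to $Y=w_1\cdot\Xo$, gives $w\in W$ with $Y=w\cdot\Xo$ and
$\overline{w^{-1}\lambda}\in\cV$. So $u=w^{-1}w_1$ lies in $W_{(X)}$,
and $u\bar\mu\in\cV$. Hence the closed cone $\Gamma\cV$ is dense in
$N$, and therefore equal to $N$.

\emph{Uniqueness.} Let $v\in\cV$ and $u\in W_{(X)}$ with $uv\in\cV$.
After rescaling we have $v=\bar\mu$ for some $\mu$. Choose the fan
$\cF$ such that $\QQ_{\ge0}v$ is one of its cones. Let $\lambda$ be
the dominant element of $W\mu$. Proposition~\ref{prop:converse},
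applied to $\mu$ and to $u\mu$, gives $w_1,w_2\in W$ with
\[
  w_1\mu=\lambda=w_2u\mu,\qquad Z(w_1\cdot\Xo,\lambda)=Z(v),\qquad
  Z(w_2\cdot\Xo,\lambda)=Z(uv).
\]
The element $w_2uw_1^{-1}$ fixes $\lambda$ and carries $w_1\cdot\Xo$
to $w_2\cdot\Xo$. So $Z(uv)=Z(v)$ by \eqref{eq:wall}, and hence
$uv\in\QQ_{\ge0}v$. As $u$ is an isometry, $uv=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma\in\Sigma(X)$, let $F$ be its facet, and let $v\in F$. Take
a sequence $v_n\notin\cV$ converging to $v$. After passing to a
subsequence, there is one $u\in\Gamma$ with $uv_n\in\cV$ for all $n$.
Then $u\ne1$ and $uv\in\cV$, so $uv=v$. Thus:
\begin{equation}\label{eq:facet}
  \text{every point of a facet of $\cV$ is fixed by some $u\ne1$ in
  $\Gamma$.}
\end{equation}

Since $\Gamma$ is finite, one $u\ne1$ fixes all of $F$. Being an
isometry, it equals $s_\sigma$. So $W_X\subseteq\Gamma$. In
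particular, $W_X$ is finite and preserves $\Xi_p(X)$ and the lattice
$\Lambda=\ZZ S\cap\Xi_p(X)$. The finite set $R_X$ consists of
primitive vectors of $\Lambda$, and the reflections in its elements
generate $W_X$. For $\beta,\gamma\in R_X$ we have
$s_\beta\gamma-\gamma\in\QQ\beta\cap\Lambda=\ZZ\beta$. So $R_X$ is a
reduced root system in its span, with Weyl group $W_X$. The facets of
$\cV$ lie in reflecting hyperplanes, so $\cV$ is a union of Weyl
chambers.

No reflecting hyperplane meets the interior of $\cV$, since $\cV$
would otherwise contain two distinct $\Gamma$-conjugate points. Hence
$\cV$ is a single chamber. The elements of $\Sigma(X)$ are the roots
which are non-positive on this chamber and vanish on one of its walls.
So they form a system of simple roots.
\end{proof}

\begin{remark}
As $\cV$ is a fundamental domain for both groups, $W_X=\Gamma$. So in
every characteristic other than $2$, the little Weyl group is the
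group induced on $\Xi_p(X)$ by the stabilizer of the open Borel orbit.
\end{remark}

\section{Characteristic two}\label{sec:two}

For $p=2$, an example of Schalke shows that $\cV$ may consist of two
chambers (see \cite[\S4]{Roots}). The following part of
\cite[\S4]{Roots} still holds, and it can be read off from
Section~\ref{sec:limits} as well.

\begin{theorem}
For arbitrary $p$, the group $W_X$ is finite and preserves $\Xi_p(X)$,
the set $R_X$ is a root system with Weyl group $W_X$, and $\cV$ is a
union of Weyl chambers.
\end{theorem}

\begin{proof}
In Section~\ref{sec:cone} these assertions were derived from
\eqref{eq:facet} alone, so it suffices to prove \eqref{eq:facet}. Let
$v$ lie in the facet of $\sigma$. Assume as before that $v=\bar\mu$
and $\QQ_{\ge0}v\in\cF$. By Proposition~\ref{prop:converse} there is
$w\in\Wt$ such that $\lambda=w\mu$ is dominant and $Y=w\cdot\Xo$
satisfies $Z(Y,\lambda)=Z(v)$.

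Choose a generic $\nu_0$ with $\bar\nu_0(\sigma)>0$ and put
$\nu_n=n\mu+\nu_0$. Then $\bar\nu_n\notin\cV$. By \eqref{eq:wall} we
may multiply $w$ on the left by simple reflections fixing $\lambda$.
So we may assume that $w\nu_n$ is generic and dominant for large $n$.

Fix $y\in Y$. By Proposition~\ref{prop:limit} there are a maximal cone
$\cC$ and $w'\in\Wt$ with $Y=w'\cdot\Xo$ such that
$\Lim_{w\nu_n}y=w'z_\cC$ for infinitely many $n$. Then $u=w'^{-1}w$
stabilizes $\Xo$. For these $n$, the point $x=\dot w'^{-1}y\in\Xo$
satisfies $\Lim_{u\nu_n}x=z_\cC$, and $u\bar\nu_n\in\cV$. So $u$ acts
non-trivially on $N$.

The existence of a limit of $x$ in the affine variety $X_\cC$ amounts
to weak linear inequalities on the cocharacter. Letting $n\to\infty$
we get $\Lim_{u\mu}x\in X_\cC$. This point lies in $Z(uv)$ by
\eqref{eq:chart}, and it lies in $Z(Y,\lambda)=Z(v)$ because it equals
$\dot w'^{-1}\Lim_\lambda y$. Hence $uv\in\QQ_{\ge0}v$, that is,
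$uv=v$.
\end{proof}

\end{document}
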